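\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\res}{\operatorname{res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\cok}{\operatorname{cok}}
\newcommand{\Cone}{\operatorname{Cone}}
\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\gdim}{\operatorname{\underline{dim}}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\cm}{{\mathcal M}}
\newcommand{\cp}{{\mathcal P}}
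\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}

\begin{document}
\title[Monads and generalized quiver varieties]{Monads and the stratification of generalized quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of Scherotzke's theorem that the strata of a generalized quiver variety of Dynkin type are separated by a $\delta$--functor to the triangulated category $\proj\cp$, and that their degeneration order is the order of Jensen--Su--Zimmermann. We obtain the functor as the total complex of an explicit three-term complex, and we obtain degenerations from maximal submodules. The proof uses neither graded quiver varieties nor the homological algebra of the singular Nakajima category.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
The affine quiver varieties introduced by Nakajima \cite{Nakajima94} carry a natural stratification. Keller and Scherotzke \cite{KS} showed that the strata of their graded versions are separated by a functor with values in the derived category of the quiver. Scherotzke \cite{Sch} then defined \emph{generalized quiver varieties}, a family containing the classical and the cyclic ones, and described their strata by means of an orbit category of the derived category. Here we give a direct proof of this description.

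\subsection{The stratification theorem}
Let $Q$ be a Dynkin quiver. The construction of \cite{Sch}, recalled in Sections \ref{s:categories} and \ref{s:strata}, produces an algebra $\cR$, a subalgebra $\cS=e\cR e$ and a quotient $\cp=\cR/\cR e\cR$ such that $\proj\cp$ is triangulated. The affine quiver variety $\cm_0(w)$ is the union of strata $\cm_0^{reg}(v,w)$, and each of its points $M$ restricts to an $\cS$--module $\res M$. Comparing the two adjoints of $\res$ gives two functors $KK$ and $CK$ on $\mod\cS$. Finally, the meshes of $\cp$ define a Cartan matrix $C_q$. We prove the following statements, which form the main theorem of \cite{Sch} (Theorems 4.7 and 4.10 there).
\begin{itemize}
\item $KK$ and $CK$ are $\delta$--functors $\mod\cS\to\proj\cp$ (Theorem \ref{thm:delta}).
\item If $C_q$ is injective, then each of $KK\circ\res$ and $CK\circ\res$ induces a bijection from the strata of $\cm_0(w)$ to the isomorphism classes of its values (Theorem \ref{thm:strata}).
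\item These bijections identify the degeneration order on strata with the order of Jensen--Su--Zimmermann \cite{JSZ} (Theorem \ref{thm:order}).
\end{itemize}
The separate result of \cite{Sch} on the scheme structure of $\cm_0(w)$ in type $A_n$ is not discussed here.

\subsection{Earlier proofs}
In the graded case, the $\delta$--functor property is proved in \cite{KS} by showing that the singular Nakajima category is weakly Gorenstein and identifying its stable category of Gorenstein projective modules. This method has been extended to orbit categories by N\'ajera Ch\'avez \cite{Najera} and to tensor product varieties by Canesin \cite{Canesin}. The proof in \cite{Sch} transports the resolutions of simple modules found in \cite{KS} along a covering functor, and extracts triangles from a series of diagram chases. For the degeneration order, it lifts triangles to extensions of $\cS$--modules in one direction, and refers to the graded case in the other. Contu and Yang \cite{CY} recently described the degeneration order on the whole derived category of $Q$, using chains of minimal degenerations and derived Hall algebras.

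\subsection{Monads and maximal submodules}
Our proof has two steps. First, every $\cR$--module $L$ defines a three-term complex $E(L)$ in $\proj\cp$. Its total object $\Phi(L)$ is a $\delta$--functor of $L$, because the terms of $E(L)$ are exact in $L$. It vanishes on $\cp$--modules, because meshes are triangles. For the modules attached to the points of $\cm_0(w)$ the complex splits, and we read off both $KK$ and $CK$. This also yields functorial connecting morphisms and a natural isomorphism $CK\cong\Sigma KK$.

Second, we show that $X$ is a degeneration of $Y$ exactly when their multiplicity vectors differ by $C_qd$ for some $d\ge0$. The required triangle comes from any submodule of $\Sigma X$ that is maximal among those of dimension vector at most $d$. Neither step needs the admissibility condition imposed on configurations in \cite{Sch}.

Several ingredients have a history. The complex $E(L)$ is a version of the monad of Kronheimer--Nakajima \cite{KN}. Its top is Nakajima's complex \cite{Nakajima98}, which is also used in \cite{Sch} to count multiplicities. Total objects are twisted complexes in the sense of Bondal--Kapranov \cite{BK}, and Amiot \cite{Amiot} used resolutions of this shape to construct triangles. Building a degeneration by enlarging a defect as far as possible is an idea of Zwara \cite{Zwara}, adapted to stable categories by Hiramatsu \cite{Hiramatsu}. The inequality that ends our argument is of Golod--Shafarevich type \cite{GS}.

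\section{Generalized Nakajima categories}\label{s:categories}

\subsection{Notations}
We work over an algebraically closed field $k$ of characteristic zero. Paths are composed from left to right, and maps are composed with $\circ$ as usual. We treat categories with finitely many objects as algebras and use left modules, which are the contravariant functors of \cite{Sch}. Thus $L(a)=e_aL$, and an arrow $\alpha:a\to b$ acts by a map $L(b)\to L(a)$. We write $\mod A$ for the category of finite-dimensional $A$--modules, and $S_a$ for the one-dimensional module at the vertex $a$ on which all arrows vanish.

A \emph{$\delta$--functor} from an abelian to a triangulated category is an additive functor together with connecting morphisms, functorial in short exact sequences, which complete the image of each short exact sequence to a distinguished triangle \cite{Keller91}.

\subsection{The algebras $\cR$, $\cS$ and $\cp$}
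Let $Q$ be a connected Dynkin quiver and $\cd_Q$ its bounded derived category, with Auslander--Reiten quiver $\Z Q$ and translation $\tau$. As in \cite{Sch}, we fix a triangle automorphism $F$ of $\cd_Q$ acting with infinite order on $\Z Q$, and an $F$--stable set $C$ of vertices of $\Z Q$. Let $I$ be the finite vertex set of $\Z Q/F$. The quiver $\widetilde Q$ is obtained from $\Z Q/F$ by adding a \emph{frozen} vertex $\sigma x$ and arrows $\tau x\to\sigma x\to x$ for each $x\in C/F$.

For $x\in I$, there is a bijection $\alpha\mapsto\bar\alpha$ from the arrows $y\to x$ of $\widetilde Q$ to the arrows $\tau x\to y$. Let $e$ be the sum of the idempotents of the frozen vertices, and put
\[
\cR=k\widetilde Q\Big/\Big(\sum_{\alpha:y\to x}\bar\alpha\alpha\ ;\ x\in I\Big),\qquad
\cS=e\cR e,\qquad \cp=\cR/\cR e\cR .
\]
These algebras are graded by path length. A dimension vector of $\cR$ is written $(v,w)$, where $v\in\N^I$ and $w$ is the frozen part. We set $(w\sigma)(x)=w(\sigma x)$ for $x\in C/F$ and $(w\sigma)(x)=0$ otherwise. The map $C_q:\Z^I\to\Z^I$ is given by
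\[
(C_qv)(x)=v(x)-\sum_{y\to x,\ y\in I}v(y)+v(\tau x).
\]
For $F=\tau$ it is the Cartan matrix of $Q$, which is injective.

\subsection{The triangulated category $\proj\cp$}\label{ss:triangulated}
Put $x^\wedge=\cp e_x$. The triangulated structure to which the theorem refers is provided by the work of Happel \cite{Happel} and Keller \cite{Keller05}. We use the following properties.
\begin{itemize}
\item[(P1)] The algebra $\cp$ is finite-dimensional and self-injective, and $\proj\cp$ is equivalent to the triangulated orbit category $\cd_Q/F$.
\item[(P2)] This triangulated category is algebraic: it is equivalent to a full triangulated subcategory of the homotopy category of dg modules over a dg $k$--category, namely the dg orbit category.
\item[(P3)] For each $x\in I$, the mesh extends to a distinguished triangle
\[
(\tau x)^\wedge\xrightarrow{\ u_x\ }\bigoplus_{y\to x,\ y\in I}y^\wedge\xrightarrow{\ g_x\ }x^\wedge\longrightarrow\Sigma(\tau x)^\wedge ,
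\]
the image of an Auslander--Reiten triangle of $\cd_Q$.
\end{itemize}
As $\cp$ is graded and finite-dimensional, its simple modules are the $S_x$, $x\in I$. Applying $\Hom(\cp,-)$ shows that every triangle is a long exact sequence of $\cp$--modules. In particular, $S_x=\cok g_x$ embeds into the indecomposable injective module $\Sigma(\tau x)^\wedge$, which is therefore its injective hull.

For $X\in\proj\cp$, let $[X]\in\N^I$ be the vector whose entry at $x$ is the multiplicity of $(\tau x)^\wedge$ in $X$. It determines $X$ up to isomorphism. By the above, $[X](x)$ is also the multiplicity of $S_x$ in the socle of $\Sigma X$.

\subsection{Kan extensions and stability}\label{ss:Kan}
An $\cR$--module $L$ is \emph{stable} if $e$ kills no nonzero submodule of $L$, \emph{costable} if $L=\cR eL$, and \emph{bistable} if both conditions hold. The exact functor $\res L=eL$ has the left and right adjoints
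\[
K_LM=\cR e\otimes_\cS M,\qquad K_RM=\Hom_\cS(e\cR,M).
\]
Both modules restrict to $M$; the first is costable and the second is stable. Hence the image $K_{LR}M=\cR eK_RM$ of the canonical map $K_LM\to K_RM$ is bistable. Conversely, if $L$ is bistable, then $K_L\res L\to L$ is surjective and $L\to K_R\res L$ is injective, so that $L=K_{LR}\res L$ canonically. The functors of the theorem are
\[
KK(M)=\ker(K_LM\to K_{LR}M),\qquad CK(M)=K_RM/K_{LR}M .
\]
Their values are killed by $e$, and so are $\cp$--modules.

All these functors preserve finite dimension. Indeed, by (P1) there is an $n$ such that each path of length $n$ equals, in $\cR$, a combination of paths of length $n$ meeting a frozen vertex. So $\cR e$ and $e\cR$ are generated over $\cS$ by paths of length at most $n$.

\section{Strata of generalized quiver varieties}\label{s:strata}

The group $G_v=\prod_{x\in I}\GL(k^{v(x)})$ acts on the variety $\rep(v,w,\cR)$ of $\cR$--modules of dimension vector $(v,w)$. The points of the quotient $\rep(v,w,\cR)/\!/G_v$ are the closed orbits. The \emph{affine quiver variety} $\cm_0(w)$ is the colimit of these quotients along the maps adding modules $S_x$, $x\in I$. Restriction to $\cS$ is a $G_v$--invariant morphism and ignores such summands, so $\res M$ is defined for each point $M\in\cm_0(w)$.

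The \emph{stratum} $\cm_0^{reg}(v,w)$ consists of the closed orbits of stable modules in $\rep(v,w,\cR)$. The \emph{degeneration order} on the nonempty strata is defined in \cite{Sch} as the componentwise order on the vectors $v$. The following description of the strata is known from \cite{KS,Sch}; we include the argument.

\begin{lemma}\label{lemma:strata}
A point $M\in\cm_0(w)$ lies in $\cm_0^{reg}(v,w)$ if and only if $K_{LR}\res M$ has dimension vector $(v,w)$.
\end{lemma}
\begin{proof}
Let $Y$ be a module with closed orbit. Put $Y_2=\cR eY$, and let $Y_1$ be the largest submodule of $Y_2$ killed by $e$. Then $L=Y_2/Y_1$ is bistable. Refine $Y_1\subset Y_2\subset Y$ by composition series of the $\cp$--modules $Y_1$ and $Y/Y_2$. A one-parameter subgroup adapted to this filtration, with weight zero on $L$, lies in $G_v$ and degenerates $Y$ to the associated graded module. So the orbit of $Y$ contains $L\oplus N$, where $N$ is a sum of modules $S_x$, $x\in I$. In particular, a stable module with closed orbit is bistable, which proves the ``only if'' part.

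The orbit of $L$ is closed too. Indeed, its closure contains a closed orbit, which is that of a module $L'\oplus N'$ of the form just described, with $\res L'=\res L$. By \ref{ss:Kan}, there is an isomorphism $L'\cong L$ which is the identity at the frozen vertices, and $N'=0$ for dimension reasons. Thus the point defined by $Y$ is also defined by the closed orbit of the stable module $L=K_{LR}\res Y$.
\end{proof}

\section{The stratification functor}\label{s:functor}

\subsection{The monad of a module}
A module over the algebra of a quiver with relations has a standard partial projective resolution, whose terms are indexed by the vertices, the arrows and the relations \cite{ButlerKing}. For $L\in\mod\cR$, it is the exact sequence
\begin{equation}\label{eq:standard}
\bigoplus_{x\in I}\cR e_{\tau x}\otimes L(x)\xrightarrow{d_2}
\bigoplus_{\alpha:a\to b}\cR e_a\otimes L(b)\xrightarrow{d_1}
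\bigoplus_{a}\cR e_a\otimes L(a)\to L\to0 ,
\end{equation}
where, with subscripts indicating the summands of the middle term,
\begin{align*}
d_2(p\otimes m)&=\sum_{\alpha:y\to x}\big((p\bar\alpha\otimes m)_\alpha+(p\otimes\alpha m)_{\bar\alpha}\big),\\
d_1\big((p\otimes m)_\alpha\big)&=p\alpha\otimes m-p\otimes\alpha m .
\end{align*}
Applying $\cp\otimes_\cR-$ to the three projective terms deletes the summands $\cR e_a\otimes L(b)$ with $a$ frozen. We obtain a complex in $\proj\cp$,
\[
E(L):\qquad E_2\xrightarrow{\ d_2\ }E_1\xrightarrow{\ d_1\ }E_0 ,
\]
which we call the \emph{monad} of $L$. It is functorial in $L$, and its homology in degrees $i=0,1$ is $\Tor_i^\cR(\cp,L)$. Modulo the radical, its component at the vertex $\tau x$ is
\begin{equation}\label{eq:top}
L(x)\xrightarrow{\ (\alpha)\ }\bigoplus_{\alpha:y\to x}L(y)\xrightarrow{\ (-\bar\alpha)\ }L(\tau x),
\end{equation}
where $y$ may be frozen. Hence, if $L$ has dimension vector $(v,w)$,
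\begin{equation}\label{eq:euler}
[E_1]-[E_2]-[E_0]=w\sigma-C_qv .
\end{equation}

\begin{lemma}\label{lemma:split}
Let $M\in\mod\cS$.
\begin{itemize}
\item[a)] In $E(K_{LR}M)$, the map $d_2$ is a split monomorphism and $d_1$ is a split epimorphism. The homology in degree $1$ is naturally isomorphic to $KK(M)$.
\item[b)] In $E(K_RM)$, the map $d_2$ and the induced map $\cok d_2\to E_0$ are split monomorphisms. The homology in degree $0$ is naturally isomorphic to $CK(M)$.
\end{itemize}
In particular, $KK(M)$ and $CK(M)$ lie in $\proj\cp$.
\end{lemma}
\begin{proof}
A map in $\proj\cp$ is a split monomorphism (resp. epimorphism) if it is injective (resp. surjective) modulo the radical. So the splitting assertions can be checked on \eqref{eq:top}.

a) Let $L=K_{LR}M$. In \eqref{eq:top}, the first map has kernel $\Hom(S_x,L)$ and the second has cokernel dual to $\Hom(L,S_{\tau x})$. Both vanish, since $L$ is bistable. Next, we have
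\[
\Tor_1^\cR(\cp,L)=\ker(\cR e\cR\otimes_\cR L\to L).
\]
The kernel of the surjection $\cR e\otimes_\cS e\cR\to\cR e\cR$ is killed by $e$ on the right, so its tensor product with $L=\cR eL$ is zero. Therefore $\cR e\cR\otimes_\cR L=\cR e\otimes_\cS eL=K_LM$, and $\Tor_1^\cR(\cp,L)=KK(M)$.

b) Let $L=K_RM$. Up to a sign, \eqref{eq:top} arises by applying $\Hom_\cR(-,L)=\Hom_\cS(\res -,M)$ to the sequence \eqref{eq:standard} for $S_x$. As $\res S_x=0$, the complex \eqref{eq:top} is exact at its first two terms. Finally, $\cp\otimes_\cR L=L/\cR eL=CK(M)$.
\end{proof}

\subsection{The total object of the monad}
Using (P2), we represent each $x^\wedge$ by a dg module and each arrow of $\Z Q/F$ by a chain map. Then $u_x$ and $g_x$ become chain maps. By (P3), $g_x$ extends up to homotopy to a homotopy equivalence $\Cone(u_x)\to x^\wedge$. The source of $g_x$ is a graded direct summand of the cone, so after a homotopy we may assume that the equivalence extends $g_x$ strictly. It then has the form $(g_x,h_x)$, where $h_x:(\tau x)^\wedge\to x^\wedge$ has degree $-1$ and is a null-homotopy of $g_x\circ u_x$. We fix these choices.

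For $L\in\mod\cR$, the formulas for $d_2$ and $d_1$ now define chain maps of dg modules $E_2\to E_1\to E_0$. In their composition the mixed terms cancel, and the terms $p\otimes\bar\alpha\alpha m$ sum to zero by the relations of $\cR$. What remains is
\[
d_1\circ d_2=\bigoplus_{x\in I}(g_x\circ u_x)\otimes1_{L(x)} .
\]
So $h=\bigoplus_xh_x\otimes1_{L(x)}$ is a null-homotopy of $d_1\circ d_2$, and we may define
\[
\Phi(L)=\Sigma^{-1}\Cone\big((d_1,h):\Cone(d_2)\to E_0\big).
\]
This is a functor of $L$ at the level of dg modules. It comes with two natural triangles
\begin{equation}\label{eq:triangles}
\begin{gathered}
E_2\to E_1\to\Cone(d_2)\to\Sigma E_2,\\
\Phi(L)\to\Cone(d_2)\to E_0\to\Sigma\Phi(L),
\end{gathered}
\end{equation}
which show that $\Phi(L)$ lies in $\proj\cp$.

\begin{lemma}\label{lemma:Phi}
The functor $\Phi:\mod\cR\to\proj\cp$ is a $\delta$--functor and vanishes on $\mod\cp$.
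\end{lemma}
\begin{proof}
The graded module $\Sigma E_2\oplus E_1\oplus\Sigma^{-1}E_0$ underlying $\Phi(L)$ depends only on the vector spaces $L(a)$. So $\Phi$ takes short exact sequences to graded split exact sequences of dg modules. Such sequences give triangles in the homotopy category, with functorial connecting morphisms. For $L=S_x$ with $x\in I$, the map $(d_1,h)$ is the equivalence $(g_x,h_x)$, so $\Phi(S_x)=0$. The second claim follows by induction on the length.
\end{proof}

\begin{theorem}\label{thm:delta}
There are natural isomorphisms $KK\cong\Phi K_R$ and $CK\cong\Sigma\Phi K_R$. Both $KK$ and $CK$ are $\delta$--functors $\mod\cS\to\proj\cp$.
\end{theorem}
\begin{proof}
Let $L$ be $K_{LR}M$ or $K_RM$. By Lemma \ref{lemma:split}, $d_2$ is a split monomorphism in $\proj\cp$. So the first triangle in \eqref{eq:triangles} identifies $\Cone(d_2)$ with $\cok d_2$, and $(d_1,h)$ with the map $\cok d_2\to E_0$ induced by $d_1$. For $L=K_{LR}M$, this map is a split epimorphism with kernel $KK(M)$. For $L=K_RM$, it is a split monomorphism with cokernel $CK(M)$. The second triangle therefore gives natural isomorphisms
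\[
\Phi(K_{LR}M)\cong KK(M),\qquad \Sigma\Phi(K_RM)\cong CK(M).
\]
By Lemma \ref{lemma:Phi}, $\Phi$ inverts every inclusion whose cokernel is killed by $e$. In particular, $\Phi(K_{LR}M)\cong\Phi(K_RM)$.

An exact sequence $0\to M'\to M\to M''\to0$ in $\mod\cS$ functorially yields an exact sequence $0\to K_RM'\to K_RM\to Y\to0$ with $Y\subset K_RM''$. As $\res Y=M''$, the functor $\Phi$ inverts this inclusion. Hence $\Phi K_R$ is a $\delta$--functor. So is $\Sigma\Phi K_R$, after changing the sign of the connecting morphisms.
\end{proof}

\begin{theorem}\label{thm:strata}
For $M\in\cm_0^{reg}(v,w)$, we have
\begin{equation}\label{eq:class}
[KK(\res M)]=w\sigma-C_qv .
\end{equation}
If $C_q$ is injective, then two points of $\cm_0(w)$ lie in the same stratum exactly when $KK\circ\res$ takes isomorphic values on them. The same holds for $CK\circ\res$.
\end{theorem}
\begin{proof}
The formula follows from Lemma \ref{lemma:strata}, Lemma \ref{lemma:split}~a) and \eqref{eq:euler}. If $C_q$ is injective, then $w\sigma-C_qv$ determines $v$. The last claim holds because $CK\cong\Sigma KK$.
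\end{proof}

\begin{remark}
Taking $v=0$ shows that $KK(S_{\sigma x})\cong(\tau x)^\wedge$ and that $CK(S_{\sigma x})$ is the injective hull of $S_x$ over $\cp$. So both functors are essentially surjective when $C$ contains all vertices. The translation by $\tau$ agrees with \cite{KS}. It is absent from the formula for $KK$ in \cite{Sch}, and it has no effect on the separation or the ordering of strata.
\end{remark}

\subsection{Degeneration order on strata}
For $X,Y\in\proj\cp$, we write $X\le Y$ if there is a distinguished triangle
\[
X\to Y\oplus Z\to Z\to\Sigma X
\]
for some $Z\in\proj\cp$. This is the relation of \cite{JSZ}, oriented as in \cite{Sch}. We will express it in terms of $C_q$, with the help of two lemmas.

\begin{lemma}\label{lemma:defect}
If $U\to W\xrightarrow{g}V\to\Sigma U$ is a distinguished triangle in $\proj\cp$ and $N=\cok g$, then
\[
[U]-[W]+[V]=C_q\gdim N .
\]
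\end{lemma}
\begin{proof}
The map $g$ is the direct sum of a minimal projective presentation of $N$, an identity map and a map $W'\to0$. The triangles on the last two summands contribute zero to the left hand side, which therefore depends only on $N$. Since $\Phi(N)=0$, the triangles \eqref{eq:triangles} show that $E(N)$ extends to a distinguished triangle. The cokernel of its map $d_1$ is $\cp\otimes_\cR N=N$. Now apply \eqref{eq:euler} with $w=0$.
\end{proof}

\begin{lemma}\label{lemma:positive}
For each nonzero $r\in\N^I$, there is an $x\in I$ with $r(x)>0$ and $(C_qr)(x)>0$.
\end{lemma}
\begin{proof}
Let $J$ be the support of $r$, and let $A$ be the quotient of $\cp$ by the idempotents $e_x$, $x\notin J$. The numbers $f(x)=\dim e_xA$ are finite, and they vanish outside $J$. The algebra $A$ is given by the full subquiver on $J$ and the mesh relations, with the paths leaving $J$ deleted. For $y\in J$, the only relation that can start at $y$ is the one ending at $\tau^{-1}y$. So the simple right $A$--module at $y$ has the standard partial resolution
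\[
e_{\tau^{-1}y}A\to\bigoplus_{y\to x}e_xA\to e_yA\to k\to0 ,
\]
and $f(y)-\sum_{y\to x}f(x)+f(\tau^{-1}y)\ge1$. Consequently
\[
\sum_{x\in J}f(x)\,(C_qr)(x)=\sum_{y\in J}r(y)\Big(f(y)-\sum_{y\to x}f(x)+f(\tau^{-1}y)\Big)>0 ,
\]
and some term on the left is positive.
\end{proof}

\begin{proposition}\label{prop:order}
We have $X\le Y$ if and only if $[X]-[Y]=C_qd$ for some $d\in\N^I$. The relation $\le$ is a partial order on isomorphism classes.
\end{proposition}
\begin{proof}
The ``only if'' part is Lemma \ref{lemma:defect}. Conversely, suppose that $[X]-[Y]=C_qd$. Choose a submodule $N\subset\Sigma X$ maximal subject to $\gdim N\le d$, and put $r=d-\gdim N$. Write the injective hull of $\Sigma X/N$ as $\Sigma W$, and complete the map $\Sigma X\to\Sigma W$ to a triangle
\[
X\to W\to Z\to\Sigma X\to\Sigma W .
\]
By exactness, the cokernel of $W\to Z$ is $N$. Lemma \ref{lemma:defect} gives $[X]-[W]+[Z]=C_q\gdim N$, that is,
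\[
C_qr=[W]-[Y]-[Z].
\]
Suppose that $r(x)>0$. By the maximality of $N$, the module $S_x$ does not occur in the socle of $\Sigma X/N$, which is the socle of $\Sigma W$. Hence $[W](x)=0$ and $(C_qr)(x)\le0$. Lemma \ref{lemma:positive} now forces $r=0$. Thus $W\cong Y\oplus Z$ and $X\le Y$.

The criterion shows that $\le$ is reflexive and transitive. It is antisymmetric because, by Lemma \ref{lemma:positive}, $C_q(d+d')=0$ with $d,d'\in\N^I$ implies $d=d'=0$.
\end{proof}

\begin{theorem}\label{thm:order}
Suppose that $C_q$ is injective. Let $M\in\cm_0^{reg}(v,w)$ and $M'\in\cm_0^{reg}(v',w)$. Then $v\le v'$ if and only if $KK(\res M)\le KK(\res M')$. The same holds for $CK$.
\end{theorem}
\begin{proof}
By \eqref{eq:class}, we have $[KK(\res M)]-[KK(\res M')]=C_q(v'-v)$. As $C_q$ is injective, this vector lies in $C_q(\N^I)$ exactly when $v\le v'$, and Proposition \ref{prop:order} applies. The statement for $CK\cong\Sigma KK$ follows, since $\Sigma$ and $\Sigma^{-1}$ preserve the relation $\le$.
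\end{proof}

\begin{example}
Let $Q=A_2$ and $F=\Sigma\tau$, and let $C$ contain all vertices. Then $\Z Q/F$ is a loop at a single vertex $x$, the algebra $\cp$ is $k[t]/(t^2)$, and $C_q$ is the identity. The variety $\cm_0(1)$ has the two strata $v=0$ and $v=1$, on which $KK$ takes the values $x^\wedge$ and $0$. The relation $x^\wedge\le0$ is realized by the mesh $x^\wedge\to x^\wedge\to x^\wedge$. It does not lift to $\cd_Q$, where every indecomposable object has a nonzero class in the Grothendieck group. So Proposition \ref{prop:order} cannot be obtained by simply lifting to the derived category.
\end{example}

\end{document}
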